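\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbb B^N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\bary}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\nl}[1]{\|#1\|_\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\lambda}

\begin{document}

\title[Short proofs of multiplicity and global compactness]
{Short proofs of multiplicity and global compactness for a critical exponent problem in the hyperbolic space}
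\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Bhakta, Ganguly, Gupta and Sahoo on the equation
$$-\Delta_{\bn}u-\la u=a(x)|u|^{2^*-2}u+f,\qquad u\in H^1(\bn),$$
where $N\ge4$, $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, $f\ge0$, and $a\to1$ at infinity. These are the existence of two positive solutions when $a\ge1$, the existence of three when $a\le1$, and the decomposition of Palais--Smale sequences. Our multiplicity proofs do not use the decomposition. They start from the minimal solution and get their compactness from one localization identity. The decomposition is proved separately in the half-space model, where one group produces both kinds of bubbles. We also settle the endpoint of the two-solution theorem, which has exactly one exceptional family, and we lower the decay rate of $1-a$ needed in the original proof of the three-solution theorem.
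\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bn$ be the unit ball of $\R^N$ with the hyperbolic metric $4(1-|x|^2)^{-2}\,dx^2$, and let $d$ and $dV$ be its distance and volume element. We study the problem
\begin{equation}\tag{$P_{\la,a,f}$}\label{P}
\left\{\begin{aligned}
&-\Delta_{\bn}u-\la u=a(x)|u|^{2^*-2}u+f\quad\text{in }\bn,\\
&u>0\text{ in }\bn,\qquad u\in H^1(\bn),
\end{aligned}\right.
\end{equation}
for $N\ge4$, $2^*=\frac{2N}{N-2}$ and $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$. The datum $f\in H^{-1}(\bn)$ is nonzero and satisfies $f(\psi)\ge0$ whenever $\psi\ge0$. On the potential we assume
\begin{equation}\tag{\textbf A}\label{A}
0<a\in C^1(\bn),\qquad a(x)\to1\quad\text{as }d(x,0)\to\infty.
\end{equation}
We give $H^1(\bn)$ the equivalent Hilbert norm
$$\nl u^2=\int_{\bn}\big(|\nabla_{\bn}u|^2-\la u^2\big)\,dV$$
and $H^{-1}(\bn)$ the dual norm. Let $S_\la$ be the best constant in the Poincar\'e--Sobolev inequality
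\begin{equation}\label{sob}
S_\la\|u\|_{2^*}^2\le\nl u^2 .
\end{equation}
For $\la=\frac{N(N-2)}4$ the best constant is the Euclidean Sobolev constant $S$, by conformal invariance. In particular $S_\la\le S$.

Mancini and Sandeep \cite{MS} showed that the homogeneous problem $(P_{\la,1,0})$ has a smooth radial solution $\U$, which attains equality in \eqref{sob}. They also showed that its only solutions are the translates $\U_y$ of $\U$, centred at the points $y\in\bn$, and that
\begin{equation}\label{decay}
\lim_{d(x,0)\to\infty}\frac{\log\U(x)}{d(x,0)}=-c,\qquad
c=c(N,\la):=\frac{N-1+\sqrt{(N-1)^2-4\la}}2 .
\end{equation}
Hence $\nl\U^2=\|\U\|_{2^*}^{2^*}=S_\la^{N/2}$, and every positive extremal of \eqref{sob} is a multiple of some $\U_y$.

Bhakta, Ganguly, Gupta and Sahoo \cite{BGGS} treated \eqref{P} in the two cases
\begin{align}
&a\ge1\text{ in }\bn,\tag{\textbf{A1}}\label{A1}\\
&a\le1\text{ in }\bn\text{ and }a\not\equiv1.\tag{\textbf{A2}}\label{A2}
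\end{align}
We prove their main theorems in the following form.

\begin{theorem}\label{T1}
Let \eqref{A} and \eqref{A1} hold, and let
\begin{equation}\label{small}
\|f\|_{H^{-1}(\bn)}\le C_aS_\la^{N/4},\qquad
C_a:=\frac4{N+2}\big[(2^*-1)\|a\|_\infty\big]^{-\frac{N-2}4}.
\end{equation}
Then \eqref{P} has a solution. If also $\|a\|_\infty\le(S/S_\la)^{\frac N{N-2}}$, it has at least two solutions, unless
\begin{equation}\label{exc}
a\equiv1\quad\text{and}\quad f=C_a\,\U_y^{2^*-1}\ \text{ for some }y\in\bn .
\end{equation}
In the case \eqref{exc} it has exactly one.
\end{theorem}

\begin{theorem}\label{T2}
Let \eqref{A} and \eqref{A2} hold, and suppose that
\begin{equation}\label{rate}
a(x)\ge1-Ce^{-\delta d(x,0)}\qquad\text{for some }C>0\text{ and }\delta>c(N,\la).
\end{equation}
Then there is $d_0=d_0(N,\la,a)>0$ such that \eqref{P} has at least three solutions whenever $\|f\|_{H^{-1}(\bn)}\le d_0$.
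\end{theorem}

Their global compactness theorem is Theorem~\ref{T3} below. Our statements differ from those in the arXiv version of \cite{BGGS} at three points.
\begin{itemize}
\item[(i)] Theorem 1.1 there asserts two solutions under \eqref{small} with no exception, but its proof assumes strict inequality in \eqref{small}; see \cite[Proposition 4.1]{BGGS}. We prove the assertion in all cases except \eqref{exc}, where it is false. We also allow equality in the bound on $\|a\|_\infty$.
\item[(ii)] Theorem 1.2 there only calls $\delta$ positive, but its proof takes $\delta>2^*c+N-1$; see the estimate of the term $I$ in \cite[Proposition 5.1]{BGGS}. Our range $\delta>c$ is larger. We do not prove the assertion for $0<\delta\le c$, and we know of no proof. In that range the energy estimate on which both proofs rest is false (Remark~\ref{sharp}).
\item[(iii)] In Theorem~\ref{T3} the Aubin--Talenti bubbles may be centred anywhere, and their centres may tend to infinity. This is unavoidable (Remark~\ref{centres}).
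\end{itemize}

The Euclidean models for these theorems are the papers of Tarantello \cite{Ta} and Adachi--Tanaka \cite{AT}. The subcritical hyperbolic problem is treated in \cite{GGS}. For $a\equiv1$ and $f=0$, the decomposition of Palais--Smale sequences is due to Bhakta and Sandeep \cite{BS}. Its extension in \cite{BGGS} uses a concentration function over hyperbolic half-spaces, followed by a Euclidean decomposition of Struwe's type \cite{St}. Sandeep and Tintarev \cite{ST} decompose bounded sequences on manifolds of bounded geometry. Wei, Yan and Yang \cite{WYY} recently revisited the case $a\equiv1$, $f=0$, with moving centres, starting from a known profile decomposition. To our knowledge, the only proofs of the multiplicity theorems are those of \cite{BGGS}, and both depend on the decomposition.

Our method rests on the order structure of the problem. Condition \eqref{small} is just what makes the monotone iteration stay in a ball, so the first solution $u_0$ needs no compactness argument. It lies below every other solution, and convexity then shows that it has the least energy. Next, a two-piece partition of unity shows that weakly null sequences satisfy \eqref{sob} asymptotically with the weight $a$ inserted. These two facts give the Palais--Smale condition in the required range, and the mountain pass theorem gives Theorem~\ref{T1}. This replaces the decomposition, the splitting of $H^1(\bn)$ into three regions, and the bubble interaction estimates of \cite{BGGS}. For Theorem~\ref{T2} we treat $u_0$ as an increase of the potential, which gives the energy estimate. Another partition of unity shows that a barycentre does not vanish, and symmetry then determines its direction.

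Several ingredients are borrowed. A mountain pass from the minimal solution appears in \cite{CR,BN} and, for nonhomogeneous critical problems, in \cite{NS}. The test functions $u_0+t\,\U_y$ and the use of a barycentre with category theory come from \cite{AT,GGS,BGGS}. The argument producing a Dirac mass in Lemma~\ref{bar} goes back to Lions \cite{Li}. In Section~\ref{secPS} we follow the extraction scheme of \cite{So,TF}. Concentration analysis by Euclidean dilations and translations in the presence of a Hardy potential was used for minimizing sequences by Tertikas and Tintarev \cite{TT}.

Section~\ref{secpre} collects standard tools. Section~\ref{secPS} proves the decomposition, using one classical lemma whose proof is in the appendix; no later section depends on it. Section~\ref{sec1} proves Theorem~\ref{T1}. Section~\ref{secE} contains the energy estimate for $a\le1$, and Section~\ref{sec2} proves Theorem~\ref{T2}.

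\medskip
\noindent\textbf{Notation.} We write $\cH=H^1(\bn)$, $\cH'=H^{-1}(\bn)$, $u_\pm=\max\{\pm u,0\}$, and
$$p=2^*,\qquad q=2^*-1,\qquad m=\tfrac1NS_\la^{N/2},\qquad |u|_a=\Big(\int a|u|^p\Big)^{1/p}.$$
Integrals with no indicated measure are taken with respect to $dV$. The geodesic ball of radius $R$ about $0$ is $B_R$. The operator $L=-\Delta_{\bn}-\la$ is the Riesz isometry from $\cH$ onto $\cH'$.

\section{Preliminaries}\label{secpre}

\noindent\textbf{Maximum principle.} Let $u\in\cH$ and $Lu\ge0$. Testing with $u_-$ gives $u\ge0$, so $-\Delta_{\bn}u\ge0$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, either $u\equiv0$ or $u$ has a positive lower bound on each compact set.

\medskip
\noindent\textbf{Energy functionals.} Put
$$I(u)=\frac12\nl u^2-\frac1p\int a\,u_+^p-f(u),$$
and let $\cI_{\la,a,f}$ be the same expression with $|u|$ in place of $u_+$. Both are $C^2$, with derivatives bounded on bounded sets. By the maximum principle, the critical points of $I$ are the solutions of \eqref{P}. A \emph{PS sequence} for $I$ at level $\beta$ is one with $I(u_n)\to\beta$ and $I'(u_n)\to0$. We have
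\begin{equation}\label{AR}
I(u)-\frac1pI'(u)[u]=\frac1N\nl u^2-\frac qpf(u),
\end{equation}
and likewise for $\cI_{\la,a,f}$. So PS sequences of either functional are bounded. By Rellich's theorem a subsequence converges weakly and a.e., and the limit is a critical point.

\medskip
\noindent\textbf{Localization.} Let $\chi_1,\chi_2$ be $C^1$ on the closed Euclidean unit ball, with $\chi_1^2+\chi_2^2=1$. Expanding the gradients gives the IMS formula
$$\nl{\chi_1w}^2+\nl{\chi_2w}^2=\nl w^2+\int\big(|\nabla_{\bn}\chi_1|^2+|\nabla_{\bn}\chi_2|^2\big)w^2 .$$
The last weight is $O((1-|x|^2)^2)$, so it vanishes at infinity. By Rellich's theorem,
\begin{equation}\label{IMS}
\nl{\chi_1w_n}^2+\nl{\chi_2w_n}^2=\nl{w_n}^2+o(1)\qquad\text{if }w_n\wto0\text{ in }\cH .
\end{equation}

\medskip
\noindent\textbf{Three standard theorems.} We use the following results.
\begin{itemize}
\item \emph{Brezis--Lieb lemma} \cite{BL}. If $u_n$ is bounded in $L^p$ and $u_n\to u$ a.e., then $|u_n|_a^p=|u|_a^p+|u_n-u|_a^p+o(1)$.
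\item \emph{Mountain pass theorem} \cite{AR,BN}. Suppose that the infimum of $I$ on a sphere separating two points exceeds its values at both. Let $\beta$ be the infimum, over paths joining them, of the maximum of $I$ on the path. Then $I$ has a PS sequence at level $\beta$.
\item \emph{Lusternik--Schnirelman theorem} \cite{Sz}. Let $\cM$ be a $C^1$ submanifold of $\cH$. Let $\Phi\in C^1(\cM)$ be bounded below, satisfy the Palais--Smale condition, and have sublevel sets that are closed in $\cH$. If some compact subset of $\cM$ is not contractible in $\cM$, then $\Phi$ has at least two critical points.
\end{itemize}

\section{Decomposition of Palais--Smale sequences}\label{secPS}

In this section we assume only \eqref{A}, and $f\in\cH'$ is arbitrary. We pass to the half-space model $(\R^N_+,x_N^{-2}dx^2)$. A function $u$ is represented by $x_N^{-(N-2)/2}u$, extended by zero and denoted by the same letter. Then the $L^p$ norm becomes the Euclidean one, and
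$$\nl u^2=\int\Big(|\nabla u|^2-\mu\frac{u^2}{x_N^2}\Big)dx,\qquad\mu=\la-\frac{N(N-2)}4\in\Big(0,\frac14\Big).$$
By Hardy's inequality $\|u/x_N\|_2\le2\|\nabla u\|_2$, this norm is equivalent to $\|\nabla u\|_2$. Thus $\cH$ is the closed subspace of $D=D^{1,2}(\R^N)$ formed by the functions that vanish for $x_N<0$.

The maps
$$g_{\eps,y}W=\eps^{-\frac{N-2}2}W\Big(\frac{\cdot-y}\eps\Big),\qquad\eps>0,\ y\in\R^N,$$
form a group of isometries of $D$ and of $L^p(\R^N)$. A \emph{frame} is a sequence $g_n=g_{\eps_n,y_n}$, and its \emph{height} is $h_n=(y_n)_N/\eps_n$. Two frames are \emph{orthogonal} if
\begin{equation}\label{orth}
\Big|\log\frac{\eps_n}{\eps_n'}\Big|+\frac{|y_n-y_n'|}{\eps_n'}\to\infty .
\end{equation}
In that case $(g_n')^{-1}g_nW\wto0$ for every $W\in D$. Otherwise a subsequence of $(g_n')^{-1}g_n$ converges strongly to an element of the group. Fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\phi=1$ near $0$. Two kinds of frames carry bubbles.

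\smallskip
\noindent\textbf{(H)} \emph{$h_n=0$, and the frame is orthogonal to the identity frame.} Then $g_n$ is composition with the hyperbolic isometry $T_n(x)=(x-y_n)/\eps_n$, and these isometries send each point to infinity. Put $\alpha=1$ and $\Omega=\R^N_+$. A \emph{hyperbolic bubble} is $b_n=g_nW$, where $0\ne W\in\cH$ solves $(P_{\la,1,0})$ without the sign condition.

\smallskip
\noindent\textbf{(E)} \emph{$h_n\to+\infty$, and $a(y_n)$ has a limit $\alpha$.} Put $\Omega=\R^N$. A \emph{localized Aubin--Talenti bubble} is $b_n=g_n\big(\phi(\cdot/h_n)W\big)\in\cH$, where $W=\alpha^{\frac{2-N}4}V$ and $0\ne V\in D$ solves $-\Delta V=|V|^{q-1}V$.

\smallskip
In both cases
\begin{equation}\label{coef}
a(y_n+\eps_nx)\to\alpha\qquad\text{for }x\in\Omega .
\end{equation}
Indeed, in case (H) the point $y_n+\eps_nx$ tends to infinity. In case (E) its hyperbolic distance to $y_n$ tends to $0$, and $a$ is uniformly continuous. In case (E), moreover, each $\psi\in C_c^\infty(\R^N)$ satisfies $g_n\psi\in\cH$ for large $n$, and
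\begin{equation}\label{hardy}
\|(g_n\psi)/x_N\|_2=\|\psi/(x_N+h_n)\|_2\to0 .
\end{equation}

\begin{theorem}\label{T3}
Let $(u_n)$ be a PS sequence for $\cI_{\la,a,f}$ at a level $\beta\in\R$. Along a subsequence there are a critical point $u$ and finitely many bubbles $b_n^1,\dots,b_n^l$, $l\ge0$, such that
$$u_n=u+\sum_{j=1}^lb_n^j+o(1)\quad\text{in }\cH$$
and
$$\beta=\cI_{\la,a,f}(u)+\sum_{j\text{ of type (H)}}\cI_{\la,1,0}(W^j)+\sum_{j\text{ of type (E)}}\alpha_j^{\frac{2-N}2}E(V^j),$$
where $E(V)=\frac12\|\nabla V\|_2^2-\frac1p\|V\|_p^p$. Any two of the frames satisfy \eqref{orth}. For two hyperbolic bubbles this says that $T_n^j\circ(T_n^i)^{-1}$ sends each point to infinity.
\end{theorem}

We need one identity for a single bubble.

\begin{lemma}\label{onebubble}
Every bubble satisfies, uniformly in $\psi\in\cH$,
\begin{equation}\label{star}
\ip{b_n}\psi=\alpha\int|W|^{q-1}W\,g_n^{-1}\psi\,dx+o(1)\nl\psi ,
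\end{equation}
and is a PS sequence for $\cI_{\la,a,0}$.
\end{lemma}

\begin{proof}
In case (H), \eqref{star} is the equation for $W$ and has no error term. In case (E) we have $b_n-g_nW\to0$ in $D$ and $-\Delta W=\alpha|W|^{q-1}W$. So the gradient part of $\ip{b_n}\psi$ gives the right side of \eqref{star}. For $\zeta\in C_c^\infty(\R^N)$, Hardy's inequality for $b_n-g_n\zeta$ and \eqref{hardy} give $\limsup\|b_n/x_N\|_2\le2\|\nabla(W-\zeta)\|_2$. Hence $\|b_n/x_N\|_2\to0$, and the remaining part is $o(1)\nl\psi$.

By \eqref{coef} and dominated convergence, the right side of \eqref{star} equals $\int a|b_n|^{q-1}b_n\psi\,dx+o(1)\nl\psi$. Thus $\cI_{\la,a,0}'(b_n)\to0$. Taking $\psi=b_n$ shows that the energy tends to $\frac\alpha N\|W\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We pass to subsequences freely. We may assume that $u_n\wto u$, a critical point.

\smallskip
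\noindent\textbf{Step 1: the profiles.} Suppose that $g_n^{-1}u_n\wto W\ne0$ in $D$, for a frame orthogonal to the identity. Since $g_n^{-1}u_n$ vanishes for $x_N<-h_n$, the heights are bounded below. If they have a finite limit, replace $y_n$ by its projection on $\{x_N=0\}$. This only translates $W$ and preserves all orthogonality relations. So we may assume that the frame is of type (H) or (E).

Test $\cI_{\la,a,f}'(u_n)\to0$ with $g_n\psi$, where $\psi\in C_c^\infty(\Omega)$. We have $f(g_n\psi)\to0$, because $g_n\psi\wto0$. The Hardy term is invariant in case (H), and it tends to zero in case (E) by \eqref{hardy}. With \eqref{coef}, we find that $W$ solves the equation required in (H) or (E). So $W$ defines a bubble. Testing its equation with $W$ and using the Sobolev inequalities gives $\|\nabla W\|_2\ge c_0(N,\la,a)>0$.

\smallskip
\noindent\textbf{Step 2: extraction.} Put $g_n^0=\mathrm{id}$ and $W^0=u$. Suppose that we have pairwise orthogonal frames $g_n^0,\dots,g_n^l$ with $(g_n^j)^{-1}u_n\wto W^j$. Let $r_n=u_n-\sum_{j=0}^lg_n^jW^j$. Then $(g_n^j)^{-1}r_n\wto0$ for each $j$, and therefore
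\begin{equation}\label{bessel}
\|\nabla u_n\|_2^2=\sum_{j=0}^l\|\nabla W^j\|_2^2+\|\nabla r_n\|_2^2+o(1).
\end{equation}
If $r_n\not\to0$ in $L^p$, Lemma~\ref{inverse} gives a frame with $g_n^{-1}r_n\wto W\ne0$. It is orthogonal to each $g_n^j$, since $(g_n^j)^{-1}r_n\wto0$. Hence $g_n^{-1}u_n\wto W$ as well. We apply Step 1 and add this frame to the list. By \eqref{bessel} and the bound $c_0$, the process stops. At that point $r_n\to0$ in $L^p$.

\smallskip
\noindent\textbf{Step 3: remainder and energy.} The sequence $z_n=u_n-u-\sum_{j\ge1}b_n^j$ is bounded in $\cH$ and tends to $0$ in $L^p$. The equations for $u_n$ and $u$ give $\ip{u_n-u}{z_n}\to0$, and \eqref{star} gives $\ip{b_n^j}{z_n}\to0$. Hence $\nl{z_n}\to0$. Finally, \eqref{AR} and \eqref{star} with $\psi=u_n$ give
$$\beta-\cI_{\la,a,f}(u)=\frac1N\lim_n\ip{u_n-u}{u_n}=\frac1N\sum_{j\ge1}\lim_n\ip{b_n^j}{u_n}=\sum_{j\ge1}\frac{\alpha_j}N\|W^j\|_p^p .$$
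The $j$-th term is $\cI_{\la,1,0}(W^j)$ in case (H) and $\alpha_j^{(2-N)/2}E(V^j)$ in case (E).
\end{proof}

\begin{remark}\label{centres}
If the centres of a bubble of type (E) converge to a point $y$ of the hyperbolic space, then $\alpha=a(y)$. The M\"obius map between the two models is a similarity to first order. So, up to $o(1)$ and an orthogonal change of variables in $V$, such a bubble has the form used in \cite{BGGS} in ball coordinates. If the centres tend to infinity, then $\alpha=1$. In \cite[Theorem 3.1]{BGGS} the centres are confined to $|y|\le2-\sqrt3$. This cannot be required, since Lemma~\ref{onebubble} produces PS sequences with arbitrary centres.
\end{remark}

\section{Two positive solutions when $a(x)\ge1$}\label{sec1}

We return to the ball model. The first two subsections do not use \eqref{A1}, and they will also serve for Theorem~\ref{T2}.

\subsection{The minimal solution}

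\begin{proposition}\label{minimal}
Assume \eqref{A} and \eqref{small}. Then \eqref{P} has a solution $u_0$ with the following properties.
\begin{itemize}
\item[(i)] $\nl{u_0}\le\frac{N+2}4\|f\|_{\cH'}$.
\item[(ii)] Every solution $u$ satisfies $u\ge u_0$ and $I(u)\ge I(u_0)$.
\item[(iii)] Unless \eqref{exc} holds, there is $\theta<1$ such that, for all $v\in\cH$,
$$Q(v):=I''(u_0)[v,v]=\nl v^2-q\int au_0^{q-1}v^2\ge(1-\theta)\nl v^2 .$$
\end{itemize}
\end{proposition}

\begin{proof}
Define $\rho>0$ by $q\|a\|_\infty S_\la^{-p/2}\rho^{q-1}=1$, and let $\rho_f=\frac{N+2}4\|f\|_{\cH'}$. Then $\|f\|_{\cH'}=(1-\frac1q)\rho_f$, and \eqref{small} says exactly that $\rho_f\le\rho$. Set
$$z_0=0,\qquad Lz_{n+1}=az_n^q+f .$$
By the maximum principle and induction, $(z_n)$ increases and lies below every solution. If $\nl{z_n}\le\rho_f$, then H\"older's inequality and \eqref{sob} give
$$\nl{z_{n+1}}\le\|a\|_\infty S_\la^{-p/2}\rho_f^q+\|f\|_{\cH'}\le\frac{\rho_f}q+\Big(1-\frac1q\Big)\rho_f=\rho_f .$$
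So $z_n$ converges monotonically and weakly to a solution $u_0$. It satisfies (i) and lies below every solution.

Let $u$ be a solution and put $\varphi(t)=I(u_0+t(u-u_0))$. Since $u-u_0\ge0$, the derivative $\varphi'$ is concave on $[0,1]$. It vanishes at both ends, so $\varphi'\ge0$. This proves (ii).

H\"older's inequality and \eqref{sob} give the inequality in (iii) with
$$\theta:=qS_\la^{-1}\|au_0^{q-1}\|_{N/2}\le qS_\la^{-1}\|a\|_\infty\|u_0\|_p^{q-1}\le\big(\nl{u_0}/\rho\big)^{q-1}\le1 .$$
If $\theta=1$, all three inequalities are equalities. The first makes $a$ constant, so $a\equiv1$. The second makes $u_0$ an extremal of \eqref{sob}, so $u_0=t\,\U_y$. The third gives $qt^{q-1}=1$. Then $f=(t-t^q)\U_y^q=C_a\U_y^q$, which is \eqref{exc}.
\end{proof}

The equation for $u_0$ gives, for $0\le v\in\cH$,
\begin{equation}\label{expand}
I(u_0+v)-I(u_0)=\frac12\nl v^2-\int a\Big(\int_0^v\big[(u_0+s)^q-u_0^q\big]\,ds\Big).
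\end{equation}
Since $(u_0+s)^q-u_0^q>s^q$ for $s>0$, it follows that
\begin{equation}\label{ray}
I(u_0+t\,\U_y)-I(u_0)<\Big(\frac{t^2}2-\frac{t^p}p\inf a\Big)S_\la^{N/2}\qquad(t>0,\ y\in\bn).
\end{equation}

\subsection{The Palais--Smale condition}

\begin{proposition}\label{PS}
Assume \eqref{A}, \eqref{small} and $\|a\|_\infty\le(S/S_\la)^{p/2}$. Then every PS sequence for $I$ at a level $\beta<I(u_0)+m$ has a convergent subsequence.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{weaksob}
S_\la|w_n|_a^2\le\nl{w_n}^2+o(1)\qquad\text{if }w_n\wto0\text{ in }\cH .
\end{equation}
Given $\eps>0$, choose $\chi_1,\chi_2$ as in \eqref{IMS}, with $\chi_1$ compactly supported in $\bn$ and $a\le1+\eps$ on the support of $\chi_2$. Then $\chi_1w_n\to0$ in $L^2$. The bound on $a$ and the case $\la=\frac{N(N-2)}4$ of \eqref{sob} therefore give
$$S_\la|\chi_1w_n|_a^2\le S\|\chi_1w_n\|_p^2\le\nl{\chi_1w_n}^2+o(1).$$
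Also $S_\la|\chi_2w_n|_a^2\le(1+\eps)\nl{\chi_2w_n}^2$. The triangle inequality in $L^{p/2}(a\,dV)$ gives $|w_n|_a^2\le|\chi_1w_n|_a^2+|\chi_2w_n|_a^2$. Now \eqref{weaksob} follows from \eqref{IMS}, since $\eps$ is arbitrary.

Let $(u_n)$ be a PS sequence at level $\beta$. It is bounded, and $I'(u_n)[(u_n)_-]\le-\nl{(u_n)_-}^2$. So $(u_n)_-\to0$, and we may assume $u_n\ge0$. Along a subsequence, $u_n$ converges weakly and a.e.\ to a solution $u$, and $w_n=u_n-u$ satisfies $\nl{w_n}^2\to\ell$. Apply the Brezis--Lieb lemma to $I'(u_n)[u_n]$ and to $I(u_n)$. With Proposition~\ref{minimal}(ii), we get
$$|w_n|_a^p\to\ell,\qquad\beta=I(u)+\frac\ell N\ge I(u_0)+\frac\ell N .$$
Thus $\ell<S_\la^{N/2}$. But $S_\la\ell^{2/p}\le\ell$ by \eqref{weaksob}. Hence $\ell=0$.
\end{proof}

\subsection{The second solution}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first solution is $u_0$. Suppose that $\|a\|_\infty\le(S/S_\la)^{p/2}$ and that \eqref{exc} fails. By Proposition~\ref{minimal}(iii), the infimum of $I$ on a small sphere about $u_0$ exceeds $I(u_0)$. Since $\inf a=1$, \eqref{ray} shows that $I(u_0+t\,\U)$ stays below $I(u_0)+m$ and tends to $-\infty$ as $t\to\infty$. So the mountain pass level lies strictly between $I(u_0)$ and $I(u_0)+m$. By Proposition~\ref{PS} it is a critical value, which gives a second solution.

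Now suppose that \eqref{exc} holds, and let $u$ be any solution. Testing its equation with $\U_y$ gives
$$\int\big(s^q-s+C_a\big)\,\U_y^p=0,\qquad s:=u/\U_y .$$
On $[0,\infty)$ the function $s^q-s+C_a$ is nonnegative and vanishes only at $s=q^{-1/(q-1)}$. Hence $u=q^{-1/(q-1)}\U_y$.
\end{proof}

\section{The energy estimate}\label{secE}

When $\inf a<1$, the bound \eqref{ray} no longer keeps the energy below $I(u_0)+m$. Far from the origin, however, the gain from $u_0$ exceeds the loss from $1-a$.

\begin{proposition}\label{energy}
Assume \eqref{A}, \eqref{small} and \eqref{rate}. Then there is $R>0$ such that
$$I(u_0+t\,\U_y)<I(u_0)+m\qquad\text{for all }t>0\text{ and }d(y,0)\ge R .$$
\end{proposition}

\begin{proof}
Fix $\gamma$ with $c<\gamma<\min\{\delta,pc\}$. Put $r=d(x,0)$ and $\psi=e^{-\gamma r}$. Then $\psi\in\cH$, because $2\gamma>N-1$. Since $c$ is the larger root of $X^2-(N-1)X+\la$, we have
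$$L\psi=-\big(\gamma^2-(N-1)\gamma\coth r+\la\big)\psi\le0$$
outside some ball $B_{R_0}$. Choose $\kappa>0$ with $\kappa\psi\le u_0$ on $B_{R_0+1}$. Testing $L(\kappa\psi-u_0)$ with $(\kappa\psi-u_0)_+$ shows that $u_0\ge\kappa\psi$ everywhere.

By \eqref{ray} it suffices to consider $t\le T$, with $T$ independent of $y$. Put $M=T\|\U\|_\infty$. The function $h(\sigma)=(1+\sigma)^q-\sigma^q$ satisfies $h(0)=1$, and $h'$ is continuous and positive on $[0,\infty)$. So there is $\eta>0$ such that, for $0<s\le M$,
$$(u_0+s)^q-u_0^q=s^qh(u_0/s)\ge s^qh(\kappa\psi/M)\ge s^q(1+2\eta\psi).$$
With $\tilde a=a(1+2\eta\psi)$, formula \eqref{expand} gives
$$I(u_0+t\,\U_y)-I(u_0)\le\frac{t^2}2S_\la^{N/2}-\frac{t^p}p\int\tilde a\,\U_y^p .$$
The right side is less than $m$ if $\int(\tilde a-1)\U_y^p>0$. Since $\delta>\gamma$, we have $\tilde a\ge1+\eta\psi$ outside some ball $B_{R_1}$. For $d(y,0)>R_1+1$, we keep only the contributions of the unit ball about $y$ and of $B_{R_1}$:
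$$\int(\tilde a-1)\U_y^p\ge\eta e^{-\gamma(d(y,0)+1)}\int_{B_1}\U^p-\int_{B_{R_1}}\U_y^p .$$
By \eqref{decay} and $\gamma<pc$, the last integral is $o(e^{-\gamma d(y,0)})$. So the right side is positive for large $d(y,0)$.
\end{proof}

\begin{remark}\label{sharp}
Proposition~\ref{energy}, and likewise \cite[Proposition 5.1]{BGGS}, fails for $\delta\le c$. For this remark only, we use the sharp bounds $\U\asymp e^{-cr}$ from \cite[Lemma 2.3]{BK} and the standard bound $G(x,y)\gtrsim e^{-c\,d(x,y)}$ for the Green function of $L$. Take $a=1-\U/(2\|\U\|_\infty)$ and $f=\eps\,\U^q$ with $\eps$ small. The iteration in Proposition~\ref{minimal} stays below $2\eps\,\U$, so $u_0\le2\eps\,\U$. Moreover
$$\int\U\,\U_y^q=\int\U^q\,\U_y\le C\int\U^q\,G(\cdot,y)=C\,\U(y),\qquad\int(1-a)\U_y^p\ge C^{-1}\U(y).$$
Use $(s+t)^p\le s^p+t^p+C(st^q+s^qt)$ in \eqref{expand}. With constants $c_1,C_1>0$ independent of $\eps$ and $y$, we get
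$$I(u_0+\U_y)-I(u_0)\ge m+(c_1-C_1\eps)\,\U(y)>m\qquad\text{for every }y\in\bn .$$
\end{remark}

\section{Three positive solutions when $a(x)\le1$}\label{sec2}

Assume the hypotheses of Theorem~\ref{T2} and \eqref{small}. They are preserved by isometries, up to the value of $C$ in \eqref{rate}. So we may suppose that $a(0)<1$. Since $\|a\|_\infty=1$ and $a\not\equiv1$, Propositions~\ref{minimal}(iii) and~\ref{PS} apply.

\subsection{The Nehari manifold based at $u_0$}

Put
$$k(x,t)=a\big[(u_0+t_+)^q-u_0^q-qu_0^{q-1}t_+\big],\qquad K(x,t)=\int_0^tk(x,s)\,ds,$$
and
$$J(v)=\frac12Q(v)-\int K(x,v)=I(u_0+v_+)-I(u_0)+\frac12Q(v_-).$$
The derivative $\partial_tk$ is continuous in $t$ and bounded by $C(u_0+|t|)^{p-2}$. So $J$ is $C^2$, with derivatives bounded on bounded sets. We have $J'(0)=0$ and $J''(0)[v,v]=Q(v)$, and
\begin{equation}\label{JI}
J'(v)[v_-]=-Q(v_-),\qquad J'(v)=I'(u_0+v)\ \text{ if }v\ge0 .
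\end{equation}
Let $\Gamma(v)=J'(v)[v]=Q(v)-\int k(x,v)v$, and define
$$\cN=\{v\ne0:\Gamma(v)=0\},\qquad\cM=\{v\in\cN:J(v)<m\}.$$
Every $v\in\cN$ has $v_+\ne0$, because $Q$ is positive definite.

\begin{lemma}\label{nehari}
\begin{itemize}
\item[(i)] $\cN$ is a closed $C^1$ submanifold of $\cH$, and $J>0$ on it.
\item[(ii)] If $v_+\ne0$, there is exactly one $t(v)>0$ with $t(v)v\in\cN$. It depends continuously on $v$ and maximizes $J(tv)$ over $t>0$.
\item[(iii)] $J|_{\cN}$ satisfies the Palais--Smale condition at levels below $m$. If $v$ is a critical point of $J|_{\cN}$, then $u_0+v$ solves \eqref{P}.
\end{itemize}
\end{lemma}

\begin{proof}
For $t>0$, Taylor's formula reads
$$k(x,t)=q(q-1)\,a\,t^2\int_0^1(1-\sigma)(u_0+\sigma t)^{q-2}\,d\sigma .$$
So $k(x,t)/t^\nu$ is positive and nondecreasing in $t$, where $\nu=\min\{q,2\}>1$. Hence $t\,\partial_tk\ge\nu k$ and $tk\ge(\nu+1)K$. On $\cN$ this gives
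\begin{equation}\label{neh}
J(v)\ge\Big(\frac12-\frac1{\nu+1}\Big)Q(v),\qquad\Gamma'(v)[v]\le-(\nu-1)Q(v).
\end{equation}
Also $\Gamma(v)=Q(v)+o(\nl v^2)$ near $0$, so $\cN$ is bounded away from $0$. This proves (i).

If $v_+\ne0$, the same monotonicity shows that $t^{-1}\frac d{dt}J(tv)$ decreases strictly from $Q(v)$ to $-\infty$. Together with \eqref{neh} and the implicit function theorem, this proves (ii).

Let $(v_n)$ be a PS sequence for $J|_{\cN}$ at a level below $m$. It is bounded by \eqref{neh}, and $J'(v_n)-\mu_n\Gamma'(v_n)\to0$ for some $\mu_n\in\R$. Testing with $v_n$ and using \eqref{neh} gives $\mu_n\to0$. Hence $J'(v_n)\to0$. By \eqref{JI}, $(v_n)_-\to0$, and $u_0+(v_n)_+$ is a PS sequence for $I$ at a level below $I(u_0)+m$. Proposition~\ref{PS} gives a convergent subsequence. In the same way, a critical point $v$ of $J|_{\cN}$ satisfies $J'(v)=0$, then $v\ge0$, and then $I'(u_0+v)=0$.
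\end{proof}

\subsection{The barycentre}

With $x$ the Euclidean coordinate in the ball, define the continuous map
$$\bary:\cH\to\R^N,\qquad\bary(v)=\int x\,v_+^p .$$

\begin{lemma}\label{bar}
There is $\eps_0=\eps_0(N,\la,a)>0$ such that $\bary(w)\ne0$ whenever $w\ge0$, $|w|_a=1$ and $\nl w^2\le S_\la+\eps_0$.
\end{lemma}

\begin{proof}
Otherwise there are $w_n\ge0$ with $|w_n|_a=1$, $\nl{w_n}^2\le S_\la+o(1)$ and $\bary(w_n)=0$. From $1\le\|w_n\|_p^2\le\nl{w_n}^2/S_\la$ we get
$$\nl{w_n}^2\to S_\la,\qquad\|w_n\|_p\to1,\qquad\int(1-a)w_n^p\to0 .$$
Along a subsequence, $w_n\wto w$ in $\cH$, and $w_n^p\,dV$ converges weakly to a probability measure $\pi$ on the closed Euclidean ball, with $\int x\,d\pi=0$. Since $a(0)<1$, both $w$ and $\pi$ vanish near $0$.

For $0\le\psi\in\cH$ and $t>0$ we have $\nl{w_n+t\psi}^2\ge S_\la\|w_n\|_p^2\ge S_\la$. Letting $n\to\infty$ and then $t\to0$ gives $\ip w\psi\ge0$. So $Lw\ge0$, and the maximum principle forces $w=0$.

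We may therefore apply \eqref{IMS} with $\chi_{1,2}=\frac12\sqrt{2\pm x_i}$. By \eqref{sob} and H\"older's inequality,
$$1\ge\|\chi_1\|_{L^p(\pi)}^2+\|\chi_2\|_{L^p(\pi)}^2\ge\|\chi_1\|_{L^2(\pi)}^2+\|\chi_2\|_{L^2(\pi)}^2=1 .$$
Equality in H\"older's inequality means that $\chi_1$, and hence $x_i$, is constant $\pi$-a.e. This holds for every $i$, and $\pi$ has mean zero. So $\pi$ is the Dirac mass at $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first choose $d_0$ so that $\bary\ne0$ on $\cM$. Let $v\in\cM$, $w=v_+/|v_+|_a$ and $\tau=S_\la^{(N-2)/4}$. By Lemma~\ref{nehari}(ii), \eqref{expand} and Minkowski's inequality,
$$m>J(v)\ge J\big(\tau v/|v_+|_a\big)\ge J(\tau w)\ge\frac{\tau^2}2\nl w^2-\frac1p\big(\tau+|u_0|_a\big)^p .$$
Since $m+\tau^p/p=\tau^2S_\la/2$, it follows that
$$\nl w^2\le S_\la+\frac2{p\tau^2}\Big[\big(\tau+|u_0|_a\big)^p-\tau^p\Big].$$
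By Proposition~\ref{minimal}(i), there is $d_0\in(0,C_aS_\la^{N/4}]$, depending only on $N$, $\la$ and $a$, such that the last term is at most $\eps_0$ when $\|f\|_{\cH'}\le d_0$. Then $\bary(v)\ne0$ by Lemma~\ref{bar}.

Fix such an $f$. Take $R$ from Proposition~\ref{energy} and let $\Sigma=\partial B_R$. Then $F(y)=t(\U_y)\,\U_y$ maps $\Sigma$ continuously into $\cM$. For every orthogonal matrix $O$ we have $\bary(\U_{Oy})=O\,\bary(\U_y)$. So on $\Sigma$ the vector $\bary(\U_y)$ is a fixed multiple of $y$, and the multiple is nonzero by the previous paragraph. Thus the composition
$$\Sigma\xrightarrow{\ F\ }\cM\xrightarrow{\ \bary/|\bary|\ }S^{N-1}$$
is $y\mapsto\pm y/|y|$, which is not null-homotopic. Hence the compact set $F(\Sigma)$ is not contractible in $\cM$.

By Lemma~\ref{nehari}, the positive function $\Phi=(m-J)^{-1}$ on $\cM$ satisfies the Palais--Smale condition, and its sublevel sets are closed in $\cH$. The Lusternik--Schnirelman theorem gives two distinct critical points $v_1,v_2\in\cM$ of $J|_{\cN}$. By Lemma~\ref{nehari}(iii), $u_0$, $u_0+v_1$ and $u_0+v_2$ are three distinct solutions of \eqref{P}.
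\end{proof}

\section{Appendix}

The following classical lemma was used in Section~\ref{secPS}; see \cite{Li,So}. We include a proof by truncation, after \cite{TF}.

\begin{lemma}\label{inverse}
Let $(r_n)$ be bounded in $D^{1,2}(\R^N)$, with $r_n\not\to0$ in $L^p(\R^N)$. Then there is a frame $(g_n)$ such that a subsequence of $g_n^{-1}r_n$ has a nonzero weak limit.
\end{lemma}

\begin{proof}
Let $w=|r_n|$. For $i\in\mathbb Z$ put $w_i=\min\{(w-2^i)_+,2^i\}$ and $\ell_i=2^{-2i/(N-2)}$. Almost everywhere,
$$w^p\le4^p\sum_iw_i^p,\qquad\sum_i|\nabla w_i|^2=|\nabla w|^2,\qquad\sum_i\ell_i^{-2}w_i^2\le\sum_{2^i<w}2^{ip}\le2w^p .$$
For each $i$, tile $\R^N$ by cubes $P$ of side $\ell_i$. The Sobolev inequality on $P$ reads
$$\|w_i\|_{L^p(P)}^2\le C\int_P\big(|\nabla w_i|^2+\ell_i^{-2}w_i^2\big)\,dx .$$
Multiplying by $\|w_i\|_{L^p(P)}^{p-2}$ and summing over $i$ and $P$ gives
$$\int w^p\,dx\le C\sup_{i,P}\|w_i\|_{L^p(P)}^{p-2}\int\big(|\nabla w|^2+w^p\big)\,dx .$$
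So, along a subsequence, there are $i_n$ and cubes $P_n=y_n+\ell_{i_n}[0,1]^N$ with $\int_{P_n}w_{i_n}^p\,dx\ge\eta>0$. Put $g_n=g_{\ell_{i_n},y_n}$. Then
$$\eta\le\int_{[0,1]^N}\min\big\{(|g_n^{-1}r_n|-1)_+,1\big\}^p\,dx\le\int_{[0,1]^N}|g_n^{-1}r_n|^2\,dx .$$
By Rellich's theorem, every weak limit point of $g_n^{-1}r_n$ is nonzero.
\end{proof}

\end{document}
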